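\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathbb W}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\sing}{sing}

\title{Characteristic functions on triangulated surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Choi and Kim showed, without the Four Color Theorem, that every triangulation of the sphere has a mod~$2$ characteristic function.
We prove that the same holds for the projective plane, where all seven values may be needed, and for no other closed surface.
On a surface of Euler genus $g$, every $7$-colorable triangulation has a characteristic function after $O(g)$ stellar subdivisions of faces, and this order is best possible.
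We also show that a simple $3$-polytope with $m$ facets has at least $7^{(m-4)/6}$ small covers.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Let $\W=\Z_2^3$ and $\W^\times=\W\setminus\{0\}$, and abbreviate $\det(a,b,c)\in\Z_2$ to $[a,b,c]$.
We regard $\W^\times$ as the Fano plane, whose \emph{lines} are the triples $\{a,b,a+b\}$.

Surfaces are compact and connected.
The \emph{Euler genus} of a closed surface $\Sigma$ is $g=2-\chi(\Sigma)$.
A \emph{triangulation} of a surface is a finite cell decomposition with a loopless graph in which each face is bounded by a $3$-cycle.
As in~\cite{CK}, it may have parallel edges, and it is \emph{simple} if it has none.

A \emph{labeling} of a triangulation $G$ is a map $\lambda\colon V(G)\to\W^\times$.
It is \emph{proper} if the ends of each edge receive different labels.
A face is \emph{regular} if its labels form a basis of $\W$, and \emph{singular} otherwise.
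A (mod~$2$) \emph{characteristic function} is a labeling without singular faces.

Davis and Januszkiewicz~\cite{DJ} deduced the following statement from the Four Color Theorem, in order to construct a small cover over every simple convex $3$-polytope.
Choi and Kim recently found a proof that avoids the Four Color Theorem.

\begin{theorem}[{\cite[Theorem~1.1]{CK}}]\label{thm:CK}
Every triangulation of the sphere has a characteristic function.
\end{theorem}

We extend this theorem to all closed surfaces.
The Four Color Theorem is not used anywhere in the paper.
The first case is the projective plane, where four-colorings are not available, since $K_6$ triangulates it.

\begin{theorem}\label{thm:projective}
Every triangulation of the projective plane has a characteristic function.
There is a simple one on which every characteristic function takes all seven values.
\end{theorem}

On a general surface, $G$ must be $7$-colorable to have a characteristic function.
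For such $G$, let $\sing(G)$ be the least number of singular faces of a proper labeling.
The labels of a singular face then form a line.
If we insert a new vertex in this face and give it a label off that line, the three new faces are regular.
Hence $\sing(G)$ is also the least number of stellar subdivisions of faces after which a characteristic function exists.
Our second result bounds it independently of the size of $G$.

\begin{theorem}\label{thm:genus}
There is an absolute constant $C$ such that the following holds for every closed surface $\Sigma$ of Euler genus $g$.
Every $7$-colorable triangulation $G$ of $\Sigma$ satisfies
$$
\sing(G)\le C\lfloor g/2\rfloor,
$$
and some $7$-colorable triangulation $G$ of $\Sigma$ satisfies $\sing(G)\ge\lfloor g/2\rfloor$.
\end{theorem}

Thus the sphere and the projective plane are exactly the closed surfaces all of whose triangulations have characteristic functions.
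If the labeling need not be proper, the coloring hypothesis can be dropped.

\begin{corollary}\label{cor:all}
Every simple triangulation of a closed surface of Euler genus $g$ has a labeling with at most $(C+42)g$ singular faces.
\end{corollary}

For the sphere itself we strengthen existence to an exponential count.
Recall that small covers over a simple convex $3$-polytope, up to Davis--Januszkiewicz equivalence, correspond to the $\GL(3,\Z_2)$-orbits of characteristic functions on the dual triangulation~\cite{DJ}.

\begin{theorem}\label{thm:count}
A simple convex $3$-polytope with $m$ facets has at least $7^{(m-4)/6}$ inequivalent small covers.
If $m\ge5$, at least $7^{(m-7)/6}$ of them are nonorientable.
\end{theorem}

Characteristic functions on other surfaces arise from locally standard $\Z_2^3$-actions whose orbit space is a $3$-manifold with corners~\cite{LM}.
There, a stellar subdivision of a face is dual to the truncation of a vertex.
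Choi and Jang~\cite[Lemma~2.5]{CJ} and Barali\'c and \v Skrekovski~\cite{BS} showed, in every dimension, that a labeling can be repaired by finitely many subdivisions or truncations.
Theorem~\ref{thm:genus} determines the order of the number needed on a surface.
The existence of one nonorientable small cover for $m\ge5$ is due to Nakayama and Nishimura~\cite{NN}.

Our proofs use the $(5,5)$ reduction of Choi and Kim together with a reduction at a single vertex of degree six.
Both fold a hexagon onto a path; see Section~\ref{sec:folds}.
In Section~\ref{sec:discs} we use them to extend labelings across discs with boundary length at most four, in the spirit of the precoloring arguments for five colors in~\cite{T}.
Sections~\ref{sec:projective} and~\ref{sec:genus} prove Theorems~\ref{thm:projective} and~\ref{thm:genus}.
Section~\ref{sec:count} proves Theorem~\ref{thm:count} by applying the Alon--F\"uredi theorem~\cite{AF} as Bosek, Grytczuk, Gutowski, Serra, and Zaj\k{a}c~\cite{BGGSZ} did for graph colorings.

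Choi and Kim~\cite[Problem~1.3]{CK} ask whether the six-valued form of Theorem~\ref{thm:CK} can be proved without the Four Color Theorem, or directly implies it.
We have not been able to settle this.
Theorem~\ref{thm:projective} shows only that the six-valued statement is false on the projective plane.
We also leave the following questions open.

\begin{problem}
On a fixed closed surface, does a triangulation have a characteristic function whenever all its noncontractible cycles are sufficiently long?
Does every simple triangulation of the Klein bottle have one?
\end{problem}

\section{Folds of triangulations}\label{sec:folds}

The algebra we need is contained in~\cite[Lemma~2.1, Corollary~2.2, and Lemma~3.2]{CK}.
We include a short proof.

\begin{lemma}\label{lem:algebra}
All vectors below belong to $\W^\times$.
\begin{enumerate}
\item Suppose that consecutive terms of $a_0,\ldots,a_k$ are distinct, where either $k\le3$, or $k=4$ and $a_4=a_0$.
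Then some $p$ satisfies $[p,a_i,a_{i+1}]=1$ for $0\le i<k$.
\item If $b\ne a$, $a\ne c$, and $c\ne d$, then some $p,q$ satisfy
$$
[p,a,b]=[p,a,c]=[q,a,c]=[q,c,d]=[p,q,a]=[p,q,c]=1.
$$
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Any three of the pairs $a_ia_{i+1}$ are consecutive, cyclically if $k=4$.
If they span three distinct lines, the middle line meets the other two in different points.
So the pairs span $r\le4$ distinct lines, no three concurrent.
These cover $3r-\binom r2\le6$ points, and we take $p$ outside them.

(2) Choose coordinates with $a=e_1$ and $c=e_2$, and put $p=(x,y,1)$ and $q=p+a+c$.
The condition $[p,a,b]=1$ excludes at most one value of $y$, and $[q,c,d]=1$ excludes at most one value of $x$.
The other four conditions always hold.
\end{proof}

The \emph{link} of an interior vertex is the cyclic sequence of its neighbors, with repetitions if there are parallel edges.
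Its length is the degree.
An interior vertex of degree $d$ is called a \emph{$d$-vertex}.
We write $x\sim y$ if $x$ and $y$ are adjacent.

A \emph{hexagon} $(y_0,\ldots,y_5)$ is one of the following configurations:
\begin{itemize}
\item a $6$-vertex $u$ with link $y_0,\ldots,y_5$;
\item adjacent $5$-vertices $u$ and $v$ with links $v,y_5,y_0,y_1,y_2$ and $u,y_2,y_3,y_4,y_5$.
\end{itemize}
We call $u$, and $v$ if present, its \emph{centers}.
The hexagon \emph{avoids} a vertex set $Z$ if the centers and $y_1,y_2,y_4,y_5$ lie outside $Z$.
It is \emph{foldable} if it avoids the boundary of the surface, its listed vertices are distinct except that $y_0=y_3$ is allowed, and
$$
y_1\not\sim y_5,\qquad y_2\not\sim y_4.
$$

To \emph{fold} it, delete the centers and draw the diagonals $y_1y_5$ and $y_2y_4$ in the resulting face.
Contract both diagonals, and remove the three resulting digons by merging their sides.
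No loop is created.
We obtain a triangulation $G'$ of the same surface with fewer vertices.
Its faces correspond bijectively to the faces of $G$ outside the hexagon.

\begin{lemma}\label{lem:unfold}
Every proper labeling of $G'$ gives a proper labeling of $G$ with the same boundary labels and the same number of singular faces.
\end{lemma}
\begin{proof}
Pull the labeling back.
The labels of $y_0,\ldots,y_5$ have the form $b,a,c,d,c,a$, with $b\ne a$, $a\ne c$, and $c\ne d$.
For one center, apply Lemma~\ref{lem:algebra}(1) to $b,a,c,d$.
For two centers, apply Lemma~\ref{lem:algebra}(2).
All faces at the centers become regular.
\end{proof}

Given $Z\subset V(G)$, the \emph{type} of a vertex outside $Z$ is the number of edges joining it to $Z$.

\begin{lemma}\label{lem:safe}
Suppose that $Z$ contains all boundary vertices and meets every $2$-cycle and every nonfacial $3$-cycle.
Then every hexagon avoiding $Z$ is foldable.
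Such a hexagon exists if $G$ has
\begin{enumerate}
\item a $6$-vertex of type at most one, or
\item a $5$-vertex of type at most one adjacent to a $5$-vertex of type zero.
\end{enumerate}
\end{lemma}
\begin{proof}
A forbidden coincidence or adjacency would give a $2$-cycle or a nonfacial $3$-cycle through a center and disjoint from $Z$.
This proves the first assertion.
In~(1), let $y_0$ be the neighbor in $Z$, if there is one.
In~(2), let $v$ have type zero.
A neighbor of $u$ in $Z$ is not adjacent to $v$, so after reversing the links if necessary, it is~$y_0$.
\end{proof}

\section{Discs with short boundary}\label{sec:discs}

A triangulated disc with boundary length two has an interior vertex.
Identifying its boundary edges gives a sphere.
By Theorem~\ref{thm:CK} and a change of basis, every proper labeling of its boundary therefore extends to a characteristic function; compare~\cite[Lemma~2.3]{CK}.
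We now treat boundary lengths three and four.
A \emph{chord} of a disc is an interior edge with both ends on the boundary.

\begin{theorem}\label{thm:disc}
Let $D$ be a triangulated disc with boundary length $k\in\{3,4\}$, with an interior vertex, and with no chord.
Every proper labeling of the boundary extends to a characteristic function on $D$.
\end{theorem}
\begin{proof}
Take a counterexample with fewest interior vertices.
Let $r_0,\ldots,r_{k-1}$ be the boundary cycle, and let $Z$ be its vertex set.

Suppose that $D$ has a $2$-cycle, or a nonfacial $3$-cycle other than the boundary.
This cycle passes through an interior vertex, since there is no chord.
Delete everything inside it, and remove the digon in the first case.
The labeling extends to the smaller disc by minimality.
It then extends inside the cycle, by the observation above for a $2$-cycle.
Once $D$ is known to be simple, it extends inside a $3$-cycle by minimality.
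So neither kind of cycle occurs.

If $k=3$ and some vertex has type three, then $D$ is a wheel and Lemma~\ref{lem:algebra}(1) applies.
Suppose that $k=4$ and an interior vertex $v$ is adjacent to $r_0$ and $r_2$.
By Lemma~\ref{lem:algebra}(1), label $v$ so that it forms a basis with each boundary edge.
The path $r_0vr_2$ divides $D$ into two quadrilaterals.
A quadrilateral with a chord consists of two regular faces at $v$, and the labeling extends to one without a chord by minimality.
Hence all types are at most two, and the vertices of type two are exactly the third vertices of the $k$ faces on the boundary edges.

In particular, there is no $3$-vertex.
A $4$-vertex has an interior neighbor $w$.
Delete the $4$-vertex and draw the diagonal from $w$.
Minimality and Lemma~\ref{lem:algebra}(1) then give an extension.
Thus all interior degrees are at least five.
A fold avoiding $Z$ creates no chord.
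By Lemma~\ref{lem:unfold}, neither configuration of Lemma~\ref{lem:safe} occurs.

Give an interior vertex of degree $d$ the charge $6-d$, and a boundary vertex the charge $4-d$.
By Euler's formula the total is $6$.
Each vertex of type one sends $1$ to its boundary neighbor, and each vertex of type two sends $1/2$ to each boundary neighbor.
Each $5$-vertex of type zero sends $1/5$ to each neighbor.

A boundary vertex ends with $4-d+(d-4)+1=1$.
A $5$-vertex of type at most one receives nothing and ends with $0$.
The $5$-vertices of type zero are pairwise nonadjacent, so an interior vertex of degree $d\ge7$ ends with at most $6-d+d/10<0$.
A vertex of type two has at most $d-4$ neighbors of type zero, so it ends with at most $5-d+(d-4)/5\le1/5$.
The total is at most $k+k/5<6$, a contradiction.
\end{proof}

Call a $7$-colorable triangulation $G$ of a closed surface \emph{reduced} if no $7$-colorable triangulation $G'$ of the same surface has fewer vertices and $\sing(G')\ge\sing(G)$.
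By a \emph{$k$-gon} of $G$ we mean a face of a subgraph that is an open disc with boundary walk of length $k$.
The walk may repeat vertices.

\begin{lemma}\label{lem:gon}
Let $G$ be a reduced triangulation of a surface other than the sphere.
Then $G$ has no $2$-gon, and no $3$-gon contains a vertex.
If a $4$-gon has two distinct opposite boundary vertices, it contains no vertex.
\end{lemma}
\begin{proof}
Suppose that $U$ is a $k$-gon violating the lemma, with $k$ minimal.
Completing $U$ along its boundary walk gives a triangulated disc with an interior vertex.
For $k\ge3$ it has no chord, by the choice of $k$.

Fix a proper labeling $\varphi$ of $G$, and delete everything in $U$.
If $k=2$, remove the digon.
If $k=4$, join the two distinct opposite vertices by a diagonal.
When they have equal $\varphi$-labels, also contract this diagonal and remove the two digons.
The result $G'$ is a smaller triangulation of the same surface, and $\varphi$ induces a proper labeling of it.
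Every proper labeling of $G'$ pulls back to $G$ outside $U$.
It extends over $U$ without singular faces, by Theorem~\ref{thm:disc} or the observation preceding it.
Thus $\sing(G)\le\sing(G')$, a contradiction.
\end{proof}

\section{The projective plane}\label{sec:projective}

By Euler's formula, every simple graph on the projective plane has a vertex of degree at most five.
So all triangulations of this surface are $7$-colorable.

In the next two lemmas, $G$ is a triangulation of the projective plane that has no characteristic function and has as few vertices as possible.
Then $G$ is reduced, and by Lemma~\ref{lem:unfold} it has no foldable hexagon.
Recall that a cycle bounds a disc if its class in $H_1(\mathbb RP^2;\Z_2)=\Z_2$ is zero, and is one-sided otherwise.

\begin{lemma}\label{lem:no6}
The triangulation $G$ is simple, and each degree is five or at least seven.
If a $4$-cycle is the mod~$2$ sum of two nonfacial $3$-cycles and some face boundaries, then it bounds a disc consisting of two faces.
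\end{lemma}
\begin{proof}
By Lemma~\ref{lem:gon}, a $2$-cycle would be one-sided.
Cutting along it gives a disc with boundary $a,b,a',b'$, where primes denote second copies.
A chord would give a loop or a $2$-gon in $G$.
By Theorem~\ref{thm:disc}, the boundary labeling $e_1,e_2,e_1,e_2$ extends to the disc, and it descends to a characteristic function on $G$.
Hence $G$ is simple.

Lemma~\ref{lem:gon} also shows that all degrees are at least five and that every nonfacial $3$-cycle is one-sided.
A $4$-cycle as in the statement therefore bounds a disc, and this disc has no interior vertex.

Suppose that $u$ has link $y_0,\ldots,y_5$.
None of the three folds at $u$ is possible, so there are three edges of the form $y_iy_{i+2}$.
Two of them have indices of the same parity, say $y_0y_2$ and $y_2y_4$.
The cycle $uy_0y_2y_4$ is the sum of two nonfacial $3$-cycles, so it bounds a disc without interior vertices.
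But $uy_1$ and $uy_5$ leave it on opposite sides, a contradiction.
\end{proof}

\begin{lemma}\label{lem:55}
Let $u$ and $v$ be $5$-vertices with links $v,w,a,b,w'$ and $u,w',c,d,w$.
Then $w\sim w'$.
Moreover, if $w\sim b$, then $ww'b$ is a face, and either $ww'a$ is a face or $\deg(w')=5$.
\end{lemma}
\begin{proof}
Since $w$ and $w'$ do not have degree three, $a\ne d$ and $b\ne c$.
The hexagons $(a,b,w',c,d,w)$ and $(b,a,w,d,c,w')$ are not foldable.
Note that $b=d$ implies $w\sim b$, and $a=c$ implies $w'\sim a$.
Therefore
$$
(w\sim b\ \text{ or }\ w'\sim d)\qquad\text{and}\qquad(w'\sim a\ \text{ or }\ w\sim c).
$$
By symmetry, it suffices to treat the case $w\sim b$.

If $w'\sim a$, the cycle $waw'b$ is the sum of $uwb$, $uaw'$, and two face boundaries.
It bounds two faces by Lemma~\ref{lem:no6}.
Their common edge is not $ab$, since $uab$ is a face.
So they are $ww'a$ and $ww'b$.

If $w\sim c$, the cycle $wbw'c$ is the sum of $uwb$, $vwc$, and four face boundaries.
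Again it bounds two faces.
Their common edge is not $bc$, since otherwise $w'$ would have link $b,u,v,c$.
So they are $ww'b$ and $ww'c$, and $w'$ has link $b,u,v,c,w$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:projective}]
Suppose that $G$ as above exists.
Following Franklin~\cite{F}, we first find a $5$-vertex with two neighbors of degree five.
If there is none, give each vertex the charge $6-d$, and let each $5$-vertex send $1/4$ to each neighbor of larger degree.
Every $5$-vertex ends with charge at most zero.
A vertex of degree $d\ge7$ has no three consecutive neighbors of degree five, so it ends with at most $6-d+\lfloor2d/3\rfloor/4\le0$.
This is impossible, because the total is $6$.

Next we show that some face has three $5$-vertices.
Otherwise there is a $5$-vertex $u$ with link $z_0,\ldots,z_4$ such that $\deg(z_0)=\deg(z_2)=5$ and $z_1,z_3,z_4$ have larger degree.
Lemma~\ref{lem:55}, applied to $uz_2$, gives $z_1\sim z_3$.
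Applied to $uz_0$ with $(w,a,b,w')=(z_1,z_2,z_3,z_4)$, it now shows that $z_1z_3z_4$ and $z_1z_2z_4$ are faces.
By symmetry, $z_1z_0z_3$ is a face.
Then $z_1$ has link $u,z_2,z_4,z_3,z_0$, a contradiction.

Let $u_1u_2u_3$ be a face with three $5$-vertices.
For $\{i,j,k\}=\{1,2,3\}$, let $w_iu_ju_k$ be the other face on $u_ju_k$.
The $w_i$ are distinct, since any two occupy different places in a link.
By Lemma~\ref{lem:55}, $u_i\sim w_i$.
Hence $u_i$ has link $u_j,u_k,w_j,w_i,w_k$, and it follows that $w_i$ has link $u_i,w_j,u_j,u_k,w_k$.
Thus $G$ has six vertices, and its faces are $u_1u_2u_3$, the $w_iu_ju_k$, and the $u_iw_iw_j$.
The labeling
$$
u_i\mapsto e_i,\qquad w_i\mapsto e_i+e_{i+1}\qquad(i\bmod 3)
$$
is a characteristic function.
This contradiction proves the first assertion.

For the second, write the six-vertex projective plane on $\{\infty\}\cup\Z_5$, with faces $\{\infty,i,i+1\}$ and $\{i,i+1,i+3\}$.
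Stellarly subdivide the five faces containing $\infty$.
Suppose that a characteristic function on the result omits $\omega\in\W^\times$.
The six old vertices are pairwise adjacent, so they split into three pairs with labels $\{x,x+\omega\}$.

If an old face meets all three pairs, its labels sum to $0$ or $\omega$.
The sum is $\omega$ if the face was not subdivided.
It is $0$ if the face was subdivided, because otherwise the labels form a basis and force the label $\omega$ at the new vertex.
By rotation, assume that $\infty$ is paired with $0$.
If $1$ is paired with $2$, the faces $013$ and $023$ have equal sums.
If $1$ is paired with $3$, so do $\infty12$ and $\infty23$.
Both are impossible for a proper labeling.
If $1$ is paired with $4$, the sums on $\infty12$ and $013$ are $0$ and $\omega$, although they differ by $\omega+\omega=0$.
\end{proof}

\section{Surfaces of higher genus}\label{sec:genus}

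In the next four lemmas, $G$ is a reduced triangulation of a closed surface of Euler genus $g\ge2$.
We show that it has $O(g)$ vertices.
All implied constants are absolute.

A fold might destroy $7$-colorability.
We prevent this by protecting a densest vertex set, a device familiar from the study of critical graphs on surfaces; see~\cite{PT}.

\begin{lemma}\label{lem:core}
There is a set $K$ of $O(g)$ vertices such that no foldable hexagon avoids~$K$.
\end{lemma}
\begin{proof}
In this proof, parallel edges are counted once.
Let $e(X)$ be the number of edges of $G$ within $X$.
Euler's formula gives $e(X)\le3|X|+3g$.

Let $K_0$ be the union of a maximal family of disjoint sets of at most $14$ vertices, each inducing a nonplanar graph.
These graphs have disjoint regular neighborhoods of positive Euler genus, so $|K_0|\le14g$.
Choose $K\supset K_0$ maximizing $e(K)-(3+\frac1{40})|K|$.
Comparison with $K_0$ gives $|K|=O(g)$.
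For every $X$ disjoint from $K$,
\begin{equation}\label{eq:sparse}
e(K\cup X)-e(K)\le\left(3+\tfrac1{40}\right)|X|.
\end{equation}

Suppose that a fold avoiding $K$ produces $G'$.
Since $G$ is reduced, Lemma~\ref{lem:unfold} shows that $G'$ is not $7$-colorable.
But $G'[K]=G[K]$ is $7$-colorable.
By successively deleting vertices outside $K$ with at most six neighbors, we find a nonempty set $X'\subset V(G')\setminus K$ in which each vertex has at least seven neighbors in $K\cup X'$.
Put $x=|X'|$.
If $h$ edges lie within $X'$ and $t$ edges join it to $K$, then $2h+t\ge7x$.

Undo the two identifications.
Then $X'$ becomes a set $X$ of $x+j$ vertices of $G$, where $j\le\min(2,x)$.
Every edge lifts, so \eqref{eq:sparse} gives $h+t\le(3+\frac1{40})(x+j)$.
Hence
$$
x+t\le6j+\frac{x+j}{20}.
$$
It follows that $x\le12$, and then, by integrality, that $x+t\le6j$.
If $x\le7$, then $t\ge x(8-x)$, so $x+t\ge x(9-x)>6\min(2,x)$.
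Thus $x\ge8$ and $t\le4$, and
$$
e(X)\ge h\ge\frac{7x-4}2\ge3x+2\ge3|X|-4.
$$
So $X$ induces a nonplanar graph on at most $14$ vertices outside $K_0$, contrary to maximality.
\end{proof}

Folds can also be obstructed by short noncontractible cycles.
Many disjoint cycles of this kind form a long tube, which can be shortened.

\begin{lemma}\label{lem:tube}
Some set of $O(g)$ vertices meets every $2$-cycle and every nonfacial $3$-cycle of $G$.
\end{lemma}
\begin{proof}
Choose a maximal family of disjoint $2$-cycles, and then add disjoint nonfacial $3$-cycles for as long as possible.
It suffices to show that this family has $O(g)$ members.
By Lemma~\ref{lem:gon}, no member bounds a disc.
By the order of the choices, no edge of a $3$-cycle in the family has a parallel edge.

At most $g$ members are one-sided.
Cut the surface along the others.
No piece is a disc, and at most $g$ pieces are M\"obius bands.
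A piece with Euler characteristic $\chi<0$ has at most $2-\chi\le3|\chi|$ boundary circles.
So the pieces other than annuli have at most $4g$ boundary circles in all.
The two-sided members therefore fall into at most $2g$ chains in which consecutive members bound annuli.

Put $N=2\cdot7^9+2$.
If the chains have at most $2N+2$ members each, we are done.
Otherwise there are members $T_0,\ldots,T_N$ of equal length that lie in this order in an embedded annulus $A$ bounded by $T_0$ and $T_N$.
Orient them in parallel and choose a first vertex on each.

We construct characteristic functions $\lambda$ and $\mu$ on $A$.
If the length is two, close both ends of $A$ by identifying their two edges, and take $\lambda=\mu$ from Theorem~\ref{thm:CK}.
Suppose that the length is three.
Capping either end of the annulus between $T_i$ and $T_{i+1}$ by a face gives a disc to which Theorem~\ref{thm:disc} applies.
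So this annulus has a characteristic function with a basis at the capped end and any prescribed proper labeling at the other end.
The group $\GL(3,\Z_2)$ is transitive on ordered bases and on ordered lines.
By gluing, we obtain $\lambda$ for which every $T_i$ carries a basis, and $\mu$ for which $T_i$ carries a line for even $i$ and a basis for odd $i$.

Fix a proper labeling $\varphi$ of $G$.
There are at most $7^9$ possibilities for the restriction of $(\varphi,\lambda,\mu)$ to one cycle.
Hence the restrictions to $T_i$ and $T_j$ agree for some even $i,j$ with $2\le i<j\le N$.
Delete the open annulus between them, and glue $T_i$ to $T_j$.
No remaining edge joins $T_i$ to $T_j$, so this gives a smaller triangulation $G'$ of the same surface.
It is $7$-colorable, since $\varphi$ descends to it.

Any proper labeling of $G'$ agrees on the glued cycle with $\gamma\lambda$ or $\gamma\mu$ for some $\gamma\in\GL(3,\Z_2)$.
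Use this function on the deleted annulus.
This shows that $\sing(G)\le\sing(G')$, a contradiction.
\end{proof}

Fix a nonempty set $Z$ of $O(g)$ vertices containing the sets from Lemmas~\ref{lem:core} and~\ref{lem:tube}.
By Lemmas~\ref{lem:safe} and~\ref{lem:core}, no hexagon avoids $Z$.
A vertex of type at most one has no repeated neighbor, so its degree is at least five by Lemma~\ref{lem:gon}.

\begin{lemma}\label{lem:type2}
Only $O(g)$ edges join $Z$ to vertices of type at least two.
\end{lemma}
\begin{proof}
If a nonempty subgraph $B$ has $f$ faces that are open discs, then
\begin{equation}\label{eq:euler}
|V(B)|-|E(B)|+f\ge2-g.
\end{equation}
When $B$ is bipartite, each such face has length at least four, by Lemma~\ref{lem:gon}.

First let $B$ be the bipartite graph between $Z$ and the vertices of type at least three, and let it have $t$ edges.
Then $|V(B)|\le|Z|+t/3$ and $f\le t/2$.
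By~\eqref{eq:euler}, $t\le6(|Z|+g)$.

Now let $B$ be the bipartite graph between $Z$ and the $n_2$ vertices of type two.
Suppose that such a vertex $v$ has disc faces of length four on both sides.
Let $v'$ and $v''$ be opposite to $v$ on these faces.
If $v,v',v''$ are not distinct, these one or two faces close up to a surface of positive Euler characteristic, contrary to $g\ge2$.
If they are distinct, deleting $v$ from $B$ gives a $4$-gon forbidden by Lemma~\ref{lem:gon}.
Hence $B$ has at most $n_2/2$ disc faces of length four.
Counting sides of edges gives $6f\le4n_2+n_2$, and \eqref{eq:euler} yields $n_2\le6(|Z|+g)$.
\end{proof}

\begin{lemma}\label{lem:size}
The triangulation $G$ has $O(g)$ vertices.
\end{lemma}
\begin{proof}
Call a vertex \emph{special} if it lies in $Z$ or on a face containing an edge counted in Lemma~\ref{lem:type2}.
Call it \emph{ordinary} otherwise.
There are $O(g)$ special vertices, and ordinary vertices have type at most one.
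By Lemma~\ref{lem:safe}, no ordinary vertex has degree six, and an ordinary $5$-vertex of type zero is adjacent to no ordinary $5$-vertex.

Let $u$ be an ordinary $5$-vertex of type one, with neighbor $y_0\in Z$.
Its two \emph{far neighbors} are those at distance two from $y_0$ in the link.
We claim that a far neighbor $v$ does not have degree five.
Otherwise $u$ and $v$ are the centers of a hexagon $(y_0,\ldots,y_5)$.
It does not avoid $Z$, so $y_4\in Z$.
If the edges $y_5y_0$ and $y_5y_4$ coincided, $y_5$ would be a $3$-vertex of type one.
So $y_5$ has type at least two, and the face $uy_5y_0$ makes $u$ special.
This proves the claim.

Give each vertex the charge $6-d$, so that the total is $12-6g$.
An ordinary $5$-vertex of type zero sends $1/4$ along each edge.
An ordinary $5$-vertex of type one sends $1$ to its neighbor in $Z$ and $1/40$ to each far neighbor.

Ordinary $5$-vertices receive nothing, so they end with at most $-1/20$.
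A vertex of $Z$ ends with at most $6$.
Any other vertex ends with at most
$$
6-d+\frac14\left\lfloor\frac d2\right\rfloor+\frac d{40}.
$$
This is always at most $6$, and it is less than $-1/20$ for $d\ge7$.
Thus every ordinary vertex ends with at most $-1/20$, and every special vertex with at most $6$.
The number of ordinary vertices is therefore $O(g)$.
\end{proof}

The lower bound rests on two examples.
The first expresses the classical fact that seven points carry no three pairwise disjoint Steiner triple systems.

\begin{lemma}\label{lem:examples}
The torus and the Klein bottle have $7$-colorable triangulations without a characteristic function.
\end{lemma}
\begin{proof}
The triples $\{i,i+1,i+3\}$ and $\{i,i+2,i+3\}$ in $\Z_7$ triangulate the torus with graph $K_7$.
A characteristic function would be a bijection onto $\W^\times$.
The preimages of the lines would be nonfaces covering each pair once.
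The nonfaces are the triples $\{i-d,i,i+d\}$ with $d\in\{1,2,4\}$.
If $n_d$ of them have difference $d$, counting pairs gives
$$
2n_1+n_4=2n_2+n_1=2n_4+n_2=7.
$$
The only solution is $n_1=n_2=n_4=7/3$, which is absurd.

For the Klein bottle, number the ten triangles
$$
xab,\ xbc,\ xca,\ yab,\ ybc,\ yca,\ abc,\ abc,\ xya,\ xya
$$
from $1$ to $10$.
Glue their sides in the following pairs, matching equally named vertices:
$$
\begin{array}{lllll}
xb\colon(1,2)&xc\colon(2,3)&yb\colon(4,5)&yc\colon(5,6)&xy\colon(9,10)\\
xa\colon(1,9)&ya\colon(6,9)&ab\colon(1,4)&bc\colon(2,7)&ca\colon(3,8)\\
xa\colon(3,10)&ya\colon(4,10)&ab\colon(7,8)&bc\colon(5,8)&ca\colon(6,7).
\end{array}
$$
The faces at $x,y,a,b,c$ form, respectively, the single cycles
\begin{gather*}
(1,2,3,10,9),\quad(4,5,6,9,10),\quad(1,9,6,7,8,3,10,4),\\
(1,2,7,8,5,4),\quad(2,3,8,5,6,7).
\end{gather*}
So we obtain a closed surface with Euler characteristic $5-15+10=0$.
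Orienting faces $1,2,3$ as written forces the orientation $acb$ on both $7$ and $8$, which share an edge.
The surface is therefore the Klein bottle.
A characteristic function $\lambda$ would give both $x$ and $y$ the label $\lambda(a)+\lambda(b)+\lambda(c)$, although $x\sim y$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:genus}]
For $g\le1$, use Theorems~\ref{thm:CK} and~\ref{thm:projective}.
Let $g\ge2$.
Every $7$-colorable triangulation can be replaced by a reduced one $G$ without decreasing $\sing$.
By Lemma~\ref{lem:size}, $G$ has $2(|V(G)|+g-2)=O(g)$ faces.
This proves the upper bound.

Given two triangulations, slit an edge of each and glue the resulting boundary $2$-cycles.
This gives a triangulation of the connected sum that retains all faces of both.
It is $7$-colorable if both summands are, and its value of $\sing$ is at least the sum of theirs.
The surface $\Sigma$ is a connected sum of $\lfloor g/2\rfloor$ tori or Klein bottles and at most one projective plane.
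Lemma~\ref{lem:examples} now gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:all}]
Successively delete vertices of degree at most six, and let $X$ be the set that remains.
Since $\frac72|X|\le e(X)\le3|X|+3g$, we have $e(X)\le21g$.
Removing these $e(X)$ edges from the original graph makes it $7$-colorable by greedy coloring.

Instead, stellarly subdivide these edges one at a time.
Each new vertex has at most four older neighbors, so the resulting triangulation is still $7$-colorable.
Apply Theorem~\ref{thm:genus} and restrict the labeling to the old vertices.
All but at most $42g$ old faces are still faces, and the bound follows.
\end{proof}

\section{The number of small covers}\label{sec:count}

We use the following theorem of Alon and F\"uredi~\cite[Theorem~5]{AF}.
Let $B$ be a finite subset of a field, and let a polynomial in $r$ variables of degree at most $d$ be nonzero somewhere on $B^r$.
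Then it is nonzero at no fewer than $\min\prod_iq_i$ points of $B^r$, where the minimum is over integers $1\le q_i\le|B|$ with $\sum_iq_i\ge r|B|-d$.
Since $q\ge7^{(q-1)/6}$ for $1\le q\le7$, this number is at least
\begin{equation}\label{eq:AF}
7^{(6r-d)/6}\qquad\text{when }|B|=7.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:count}]
Let $G$ be the dual simple triangulation, which has $m$ vertices.
Identify $\W$ with the additive group of the field with eight elements.
A labeling is a characteristic function exactly when
$$
\prod_{uv\text{ an edge}}(x_u+x_v)\prod_{uvw\text{ a face}}(x_u+x_v+x_w)
$$
does not vanish at it.
This polynomial has $5m-10$ linear factors.

Each $\GL(3,\Z_2)$-orbit contains exactly one function with labels $e_1,e_2,e_3$ on a fixed ordered face.
Substituting these labels leaves $m-3$ variables and degree $5m-14$.
Theorem~\ref{thm:CK} and \eqref{eq:AF} give at least $7^{(m-4)/6}$ orbits.

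Let $m\ge5$.
Some vertex has a link $y_0,y_1,y_2,y_3,\ldots$ of length at least four, and by planarity $y_0y_2$ and $y_1y_3$ are not both edges.
Hence there are faces $abc$ and $acd$ with $b\ne d$ and $b\not\sim d$.
Their complement is a disc with boundary $abcd$ and no chord.
By Theorem~\ref{thm:disc}, some characteristic function takes the values $e_1,e_2,e_3,e_1+e_2$ at $a,b,c,d$.
Fixing these labels leaves $m-4$ variables and degree $5m-17$.
By~\eqref{eq:AF}, there are at least $7^{(m-7)/6}$ such functions, all in different orbits.

A small cover is orientable if and only if some linear functional equals $1$ on all its labels~\cite{NN}.
No functional does so on $e_1$, $e_2$, and $e_1+e_2$.
Hence these small covers are all nonorientable.
\end{proof}

\end{document}
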